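\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\it Proof. }\rm}{\hfill$\square$\par\smallskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Sh}{{\mathcal S}}
\newcommand{\Lf}{{\mathcal L}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\bigskip\nopagebreak}

\begin{document}
\title{Unbounded representations of the $*$-algebra $Pol(Mat_{m,n})_q$ and symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integrable, in general unbounded, $*$-representations of $Pol(Mat_{m,n})_q$ are classified for all $m,n$. The irreducible ones are in one-to-one correspondence with pairs formed by a symplectic leaf of $Mat_{m,n}$ and a character of its fundamental group.
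\end{abstract}

\head{1. Introduction}

Sinel'shchikov and Vaksman \cite{SV} attached a $*$-algebra of ``polynomials'' to every Cartan domain and asked for its representations. The bounded irreducible ones were found by Turowska \cite{T} for $2\times2$ matrices and by Giselsson \cite{G} for $n\times n$ matrices. Turowska also noted that unbounded representations exist, and suggested that irreducible representations, bounded or not, should match the symplectic leaves of the classical limit. To our knowledge the unbounded part of this problem has been solved only in rank one \cite{PW}. That case shows that a correction is needed: the exterior of the unit disc is one leaf, but it carries a circle of representations.

Here we solve the problem for all spaces $Mat_{m,n}$. We call a representation integrable if it is well behaved with respect to the single element $\sum z_j^i(z_j^i)^*$. We show that every leaf has the homotopy type of a unitary group $U(k)$, and that irreducible integrable representations correspond to leaves equipped with a character of the fundamental group. In particular, one circle of extra parameters suffices in every rank.

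The method is a quantum form of the duality between the matrix ball and the Grassmannian. We cut an unbounded representation off at a finite radius and apply a matrix version of the Holstein--Primakoff substitution \cite{HP}. This gives a bounded representation of the quantum Grassmannian of \cite{NDS}, and we prove that no information is lost. The Grassmannian is a quotient of the reflection equation algebra, whose bounded representations were described in terms of ``shapes'' by De Commer and Moore \cite{DM1,DM2} and Moore \cite{Mo}. Lemma~2(i) and the classification in Theorem~3 are cases of their results; we give short direct proofs of the versions we need. The link between $q$-Weyl algebras and the reflection equation is also known, see \cite{J}.

Notation: $\Z^+=\{0,1,2,\dots\}$, $\T$ is the unit circle, $q\in(0,1)$, $\nu=q^{-1}-q$ and $[k]=(1-q^{2k})/(1-q^2)$. The upper left $k\times k$ block of a matrix $Y$ is $Y_{[k]}$.

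\head{2. The $*$-algebra $Pol(Mat_{m,n})_q$ and its integrable $*$-representations}

Let $P$ be the flip of a tensor product, and let $\sigma$ act on $\C^k\otimes\C^k$ by
$$\sigma(v_i\otimes v_j)=\begin{cases}v_j\otimes v_i,&i<j,\\ q^{-1}v_i\otimes v_i,&i=j,\\ v_j\otimes v_i+\nu\, v_i\otimes v_j,&i>j.\end{cases}$$
It is self-adjoint and satisfies the braid relation and $\sigma-\sigma^{-1}=\nu$. In a formula on a tensor product of two spaces, {\it a matrix $Y$ acts in the second factor and $Y'=PYP$ in the first}. For a $k\times k$ matrix with operator entries put $\tau(Y)=\sum_iq^{2(k-i)}Y_{ii}$, and let $\tau_1$ be $\tau$ taken over the first factor. Then
\begin{equation}\label{tr}
\tau_1(\sigma)=q^{-1},\qquad \tau_1(\sigma^{-1})=q^{2k-1},\qquad \tau_1(\sigma Y\sigma^{-1})=\tau(Y).
\end{equation}

Let $V=\C^m$, $W=\C^n$, $N=m+n$. We arrange the generators $z_j^i$ of $Pol(Mat_{m,n})_q$ in a matrix $z:W\to V$ with entries $z_{ij}=q^{i-1}z_j^{m+1-i}$. A comparison of entries shows that the defining relations \cite[Section~2]{SSV} are
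\begin{equation}\label{pol}
\sigma zPz=zPz\sigma,\qquad z^*\sigma z=Pz\sigma^{-1}z^*P+\nu .
\end{equation}
Put $\Omega=\tau(zz^*)=q^{2m-2}\sum z_j^i(z_j^i)^*$. A $*$-representation on a dense invariant domain $D$ in a Hilbert space $H$ is {\it integrable} if $\Omega$ is essentially self-adjoint and $D$ is the union of its spectral subspaces for bounded intervals. Bounded representations are integrable; an equivalent condition of Nelson type is given in the Comments. An intertwiner is a bounded operator which respects the domains and commutes with the algebra. A representation is irreducible if its self-intertwiners are scalar. For $s>0$ we say that a representation has {\it type} $s$ if the negative spectrum of $1-zz^*$ lies in $-sq^{2\Z}$.

As in \cite{T}, we write $q=e^{-h}$ and give $Mat_{m,n}$ the Poisson bracket $-ih^{-1}[\,\cdot\,,\cdot\,]\bmod h$. Let $\Sh_{m,n}$ be the set of {\it shapes}: self-adjoint unitary $N\times N$ matrices of signature $(m,n)$ with one non-zero entry in each row. Let $\Gamma$ be the group of upper triangular matrices with positive diagonal. By Gaussian elimination, every Hermitian $N\times N$ matrix of signature $(m,n)$ equals $g^*Sg$, $g\in\Gamma$, for a unique shape $S$ \cite{DM2}. For a complex matrix $z$ and $S\in\Sh_{m,n}$ put
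$$Q(z)=\begin{pmatrix}1-zz^*&z\\ z^*&-1\end{pmatrix},\qquad \Lf_S=\{z:\ Q(z)=g^*Sg\text{ for some }g\in\Gamma\}.$$
Let $k(S)$ be the number of negative eigenvalues of $S_{[m]}$.

\begin{theorem}
1) The symplectic leaves of $Mat_{m,n}$ are the sets $\Lf_S$, $S\in\Sh_{m,n}$. The leaf $\Lf_S$ is homotopy equivalent to $U(k(S))$, and it is bounded iff $k(S)=0$.

2) Up to unitary equivalence, the irreducible integrable representations of $Pol(Mat_{m,n})_q$ form the following list, without repetitions:

a) bounded representations $\pi_S$, where $k(S)=0$;

b) unbounded representations $\pi_{S,s}$ of type $s$, where $k(S)>0$ and $s\in(q^2,1]$.

\noindent Thus they are in one-to-one correspondence with the pairs $(\Lf,\chi)$, where $\Lf$ is a symplectic leaf and $\chi\in{\rm Hom}(\pi_1(\Lf),\T)$.
\end{theorem}

In the last statement $s$ is matched with the character $e^{\pi i\log s/\log q}$ of $\pi_1(U(k))=\Z$.

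The representations are constructed through the {\it quantum Grassmannian} $\A_s=\A_s^{m,n}$. This is the universal $C^*$-algebra generated by the entries of a self-adjoint $N\times N$ matrix $M$ such that
\begin{equation}\label{gr}
[M,\sigma M\sigma]=0,\qquad (M-1)(M+s)=0,\qquad \tau(M)=[m]-s[n].
\end{equation}

\begin{theorem}
Let $s>0$. In an integrable representation of type $s$ put $a=1-zz^*$ and $e=1-z^*z$. Let $p_sH$ be the largest subspace such that $V\otimes p_sH$ lies in the spectral subspace of $a$ for $[-s,1]$. Then
$$M=\begin{pmatrix}a&(a+s)_+^{1/2}z\\ z^*(a+s)_+^{1/2}&1-s-e\end{pmatrix}$$
defines a representation of $\A_s$ on $p_sH$. The functor $H\mapsto p_sH$ is an equivalence between integrable representations of type $s$ and representations of $\A_s$.
\end{theorem}

\head{3. Matrix identities and the spectrum of $1-zz^*$}

We treat (\ref{pol}) and (\ref{gr}) together. In this section $V$ and $W$ have arbitrary dimensions. Let $D$ be an increasing union of closed subspaces $H_r$ of a Hilbert space. Consider matrices $a=a^*$ on $V$, $e=e^*$ on $W$ and $b:W\to V$, whose entries are operators on $D$ with adjoints on $D$. We assume that the entries of $a,e$ preserve each $H_r$, and that those of $b,b^*$ map each $H_r$ into some $H_{r'}$. All of them are bounded on $H_r$ by the closed graph theorem, so functional calculus is available on $D$.

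For a smooth real function $\varphi$ put $\psi(x)=(1-x)\varphi(x)$ and $\partial\varphi(x,y)=(\varphi(x)-\varphi(y))/(x-y)$. We call $(a,e,b)$ a {\it $\varphi$-system} if
\begin{gather}
ab=be,\qquad bb^*=\psi(a),\qquad b^*b=\psi(e),\label{R1}\\
[a,\sigma a\sigma]=0,\qquad [e,\sigma^{-1}e\sigma^{-1}]=0,\qquad [a',e]=0,\label{R2}\\
\sigma a\sigma b=ba',\qquad e'b=b\sigma^{-1}e\sigma^{-1},\qquad \sigma bPb=bPb\sigma,\label{R3}\\
b^*\sigma b=Pb\sigma^{-1}b^*P+\nu\big(\varphi(a')-a'(1-e)\,\partial\varphi(a',e)\big).\label{R4}
\end{gather}
Write $X=\sigma a\sigma$. We have $\sigma a=X\sigma-\nu X$, and $\sigma$ commutes with $a+X$ and $aX$. Hence, for polynomials $F$ and then for smooth $F$,
\begin{equation}\label{hecke}
\sigma F(a,X)-F(X,a)\sigma=\nu X\,\frac{F(a,X)-F(X,a)}{X-a},\qquad F(a,X)\,b=b\,F(e,a').
\end{equation}

\begin{lemma}
(i) In an integrable representation, $(1-zz^*,1-z^*z,z)$ is a $1$-system.

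(ii) The matrix $M=\left(\begin{smallmatrix}a&b\\ b^*&1-s-e\end{smallmatrix}\right)$ satisfies the first two relations (\ref{gr}) iff $(a,e,b)$ is an $(x+s)$-system.

(iii) If $(a,e,b)$ is a $\varphi$-system and $g$ is smooth and real, then $(a,e,g(a)b)$ is a $g^2\varphi$-system.
\end{lemma}
\begin{proof}
(i) By (\ref{pol}),
$$\sigma zz^*\sigma z=zPzz^*P+\nu\sigma z,\qquad z\sigma^{-1}z^*z\sigma^{-1}=Pz^*zPz-\nu z\sigma^{-1}.$$
These are the first two relations (\ref{R3}). Together with their adjoints they give (\ref{R2}). Applying $\tau_1$ to (\ref{R2}), we see that $\Omega=[m]-\tau(a)$ commutes with the entries of $a$ and $e$. So these entries preserve the spectral subspaces $H_r$ of $\Omega$. The condition on $z,z^*$ follows from Baire's theorem.

(ii) The quadratic relation is (\ref{R1}). Put $d=1-s-e$. With respect to the summands $V\otimes V$, $V\otimes W$, $W\otimes V$, $W\otimes W$,
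$$\sigma M\sigma=\begin{pmatrix}\sigma a\sigma&0&\sigma bP&0\\ 0&a'&\nu Pa&Pb\sigma\\ Pb^*\sigma&\nu aP&d'+\nu^2a&\nu b\sigma\\ 0&\sigma b^*P&\nu\sigma b^*&\sigma d\sigma\end{pmatrix}.$$
Up to adjoints and repetitions, commutation with $M$ amounts to the first and third relations in each of (\ref{R2}), (\ref{R3}), and to
\begin{gather*}
\nu Pab+Pb\sigma d=dPb\sigma,\qquad (d'+\nu^2a)b+\nu b\sigma d=\nu ab\sigma+b\sigma d\sigma,\\
\nu[\sigma,b^*b]+[\sigma d\sigma,d]=0,\qquad b^*\sigma b=Pb\sigma b^*P+\nu a'^2-\nu da'.
\end{gather*}
Substitute (\ref{R1}) and $\sigma=\sigma^{-1}+\nu$. Each of the first two equations becomes $e'b=b\sigma^{-1}e\sigma^{-1}$, and the third becomes $[e,\sigma^{-1}e\sigma^{-1}]=0$. The fourth becomes (\ref{R4}), whose last term is now $\nu(s+a'e)$.

(iii) Let $\tilde b=g(a)b=bg(e)$. We have $\tilde bP\tilde b=g(a)g(X)bPb$, and $g(a)g(X)$ commutes with $\sigma$. So (\ref{R1})--(\ref{R3}) hold. By (\ref{hecke}),
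$$g(a)\sigma g(a)-g(X)\sigma g(X)=-\nu X\,\partial(g^2)(a,X).$$
Multiplying by $b^*$ on the left and $b$ on the right, we get
$$\tilde b^*\sigma\tilde b=g(a')\,b^*\sigma b\,g(a')-\nu a'(1-e)\varphi(e)\,\partial(g^2)(a',e).$$
Now use (\ref{R4}) and the product rule for $\partial$.
\end{proof}

We need two standard facts on a $k\times k$ matrix $a$ satisfying the reflection equation $[a,\sigma a\sigma]=0$, see \cite{GPS,GS,JW}.

(A) The elements $\tau(a^j)$ commute with the entries of $a$. In the universal algebra they generate the invariants of the coaction $a\mapsto U^*aU$, where $U$ is the fundamental matrix of the quantum group $U_q(k)$.

(B) There is a monic polynomial of degree $k$, whose coefficients are polynomials in the $\tau(a^j)$, with roots $x_1,\dots,x_k$ such that
\begin{equation}\label{phi}
\Phi_a(u):=1+(1-q^2)\,\tau\big(a(u-a)^{-1}\big)=\prod_{i}\frac{u-q^2x_i}{u-x_i}.
\end{equation}

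In a $\varphi$-system let $\Cc$ be the commutative algebra generated by the $\tau(a^j)$. It commutes with the entries of $a$ and $e$, and it is also generated by the power sums $c_j=\sum_ix_i^j$. We identify a point $\xi$ of its spectrum with the multiset of roots. We can speak of the spectra of $a$ and $e$ {\it at} $\xi$, meaning in the quotient where $\Cc$ acts by $\xi$. Since $\tau$ is positive and faithful, the non-zero spectrum of $a$ at $\xi$ is the set of poles of $\Phi_a$. For a root $x$ let $\xi^x$ be obtained from $\xi$ by replacing $x$ with $q^{-2}x$, and put $\xi^0=\xi$.

\begin{lemma}
(i) All roots are real. The largest root of each sign in absolute value is an eigenvalue of $a$ at $\xi$. All negative roots lie in one orbit of $q^{2\Z}$.

(ii) We have $bc_j=\big(c_j+(q^{-2j}-1)a^j\big)b$. Hence $bf(\xi)=f(\xi^x)b$ for bounded Borel $f$, where $f(\xi^x)$ is a function of the commuting family $(\Cc,a)$.
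\end{lemma}
\begin{proof}
Put $g_1=a(u-a)^{-1}$, $g_2=X(u-X)^{-1}$ and $G=\tau_1(g_2)$. By (\ref{hecke}), $\sigma g_1=g_2\sigma-\nu g_2(1+g_1)$. Applying $\tau_1$ gives $\tau_1(g_2\sigma^{-1})=g_1(q^{-1}+\nu G)$. Multiplying the same identity by $\sigma^{-1}$ on the right and then applying $\tau_1$ gives
$$\tau(g_1)=G-\nu g_1(1+g_1)(q^{-1}+\nu G).$$
In terms of $\Phi_X=1+(1-q^2)G$ this reads
\begin{equation}\label{shift}
\Phi_X(u)=\Phi_a(u)\,\frac{(u-a)^2}{(u-q^2a)(u-q^{-2}a)} .
\end{equation}
The first relation (\ref{R3}) gives $b\Phi_a=\Phi_Xb$. Since $\log\Phi_a=\sum_j(1-q^{2j})c_ju^{-j}/j$, we obtain (ii).

For (i), let $\Cc$ act by $\xi$. The poles of $\Phi_a$ are real and simple. A non-zero root $x$ which is largest in its $q^{2\Z}$-orbit is a pole, so it is a real eigenvalue of $a$ and a simple root. Computing the residue,
\begin{equation}\label{pos}
0<\tau(1_{\{x\}}(a))=\prod_{x_j\ne x}\frac{x-q^2x_j}{x-x_j}.
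\end{equation}
By the braid relation, $X$ is again a solution of the reflection equation, with entries acting on $\ker(a-x)$. By (\ref{shift}) its multiset of roots is $\xi^x$. So the largest root of an orbit can be multiplied by $q^{-2}$ repeatedly, and (\ref{pos}) must persist. If two negative orbits occurred, we could move their largest roots to positions $x,y$ with $q^2|y|<|x|<|y|$ and all other roots smaller than $|x|$ in absolute value. Then exactly one factor in (\ref{pos}) would be negative.
\end{proof}

Combining Lemma 2(ii) with (\ref{R1}) gives two {\it moves} in the spectrum of $\Cc$. If $x<0$ is an eigenvalue of $a$ at $\xi$ and $\psi(x)\ne0$, we can {\it raise} it: $\xi^x$ is in the spectrum. If $y<0$ is an eigenvalue of $e$ at $\xi$, $\psi(y)\neq0$ and $q^{-2}y$ is a root, we can {\it lower} this root to $y$.

\head{4. The $*$-representations of the quantum Grassmannian}

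\begin{theorem}
The algebra $\A^{m,n}_s$ is of type I, and its irreducible representations are indexed by $\Sh_{m,n}$. The indexing commutes with conjugation of $M$ and $S$ by the diagonal torus $\T^N$. In the representation indexed by $S$ we have $M_{[k]}\ge0$ iff $S_{[k]}\ge0$.
\end{theorem}

We start with two preliminary observations. First, split $M$ into blocks in any way, as in Lemma 1(ii). Let ${\mathcal D}$ be the algebra generated by the entries of $a,e$, and ${\mathcal B}$ the one generated by those of $b$. Then
\begin{equation}\label{pbw}
{\mathcal B}{\mathcal D}{\mathcal B}^*\quad\text{and}\quad{\mathcal B}^*{\mathcal D}{\mathcal B}\quad\text{both span a dense subspace of }\A_s .
\end{equation}
Indeed, by triangularity of $\sigma$, the entries of $Y_1\sigma^{\pm1}Y_2$ span all products of an entry of $Y_1$ with an entry of $Y_2$. The same holds for $Y_1PY_2$. So the relations $a\sigma b=\sigma^{-1}bPaP$, $ePb\sigma=Pb\sigma^{-1}e$ and (\ref{R4}) reorder monomials in either direction.

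Second, $U_q(N)$ acts on $\A_s$ by $\alpha(M)=U^*MU$, and this action is ergodic by (A). On $C(U_q(N))$ the Haar state is faithful and the counit is bounded. Therefore, for any ergodic action $\alpha$ and any non-zero $*$-homomorphism $\varepsilon$, the map $(\varepsilon\otimes{\rm id})\alpha$ is injective. In particular, non-zero equivariant homomorphisms are injective.

We also recall from \cite{KS} that $C(U_q(N))$ is of type I. Its irreducible representations are the tensor products, along reduced words, of elementary representations $\pi_i$ on $l_2(\Z^+)$, twisted by characters of $\T^N$. Here $\pi_i$ involves only the indices $i,i+1$, the operator $\pi_i(U_{i+1,i})$ is ${\rm diag}(q^r)$, and $\pi_i(U_{ii})$ is a weighted shift with weights tending to $1$.

\medskip
\noindent{\it Proof of Theorem 3.} We use induction on $N$. If $m=0$ or $n=0$, then $M$ is scalar. Let $m,n\geq1$, and split $M$ into blocks of sizes $1$ and $N-1$. Thus $a=M_{11}=:x$, and $b=(b_2,\dots,b_N)$ is a row. By (\ref{R2}) and (\ref{R3}), $x$ commutes with $e$ and $xb=q^2bx$. So in an irreducible representation either $x=0$, or $x$ is injective and of one sign. The subgroup $U_q(N-1)$ acting on the indices $2,\dots,N$ fixes $x$.

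\smallskip
{\it Step 1: the quotient $\A_0=\A_s/(x)$.} Here $be=0$ and $bb^*=s$. Let $\rho$ be the representation $U\mapsto q^{-1}P\sigma^{-1}$ of the algebra of polynomials on $U_q(N-1)$, and put $\beta=({\rm id}\otimes\rho)\alpha$. The operators of $\rho$ are upper triangular. Given $be=0$ and $bb^*=s$, the relations (\ref{R3}), (\ref{R4}) take the form
$$e'b=b\sigma e\sigma^{-1},\qquad bPb=q^{-1}bPb\sigma^{-1},\qquad b^*b=q\,b\sigma b^*.$$
They say precisely that for the generators $y$, and hence for all polynomials $y$,
\begin{equation}\label{br}
yb=b\beta(y),\qquad\text{that is,}\qquad yb_l=\sum_{p\le l}b_p\,\beta(y)_{pl}.
\end{equation}

Call a representation {\it special} if $b_l=0$ for all $l<N$. In that case (\ref{R1}) and (\ref{br}) say that $b_N=\sqrt s\,\zeta$ with $\zeta$ a central unitary, that $e=e^\circ\oplus0$, and that $\psi(e^\circ)=0$. Relation (\ref{R2}) for $e$ is equivalent to the same relation for $e^\circ$. Put $M^\circ=1-s-e^\circ=-s(e^\circ)^{-1}$. Then $\tau(M)=q^2\tau(M^\circ)+1-s$, and the conditions on $e^\circ$ are exactly the relations of $\A_s^{m-1,n-1}$ for $M^\circ$. We obtain a surjection
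$$\varepsilon:\A_0\to\A_s^{m-1,n-1}\otimes C(\T),$$
and the special representations are those which factor through $\varepsilon$.

We claim that $U_q(N-1)$ acts ergodically on $\A_0$. Let $y=y^*$ be invariant and let $c$ be in its spectrum. By (\ref{br}), $y$ commutes with the $b_l$. The $b_l/\sqrt s$ satisfy the relations of the odd quantum sphere, and every non-zero representation of this sphere weakly contains a character which vanishes on $b_2,\dots,b_{N-1}$ \cite{VS}. So some state of $\A_0$ has a GNS vector $v$ with $yv=cv$ and $b_l^*v=0$ for $l<N$. By (\ref{br}) the space $\bigcap_{l<N}\ker b_l^*$ is invariant, so the GNS representation is special. Thus $c$ is in the spectrum of $\varepsilon(y)$. But $\varepsilon(y)$ is invariant under $U_q(N-2)\times\T$, hence scalar. So $y$ is scalar.

It follows that $(\varepsilon\otimes{\rm id})\alpha$ embeds $\A_0$ in a type I algebra. Hence each irreducible representation of $\A_0$ is contained in some $\varrho\otimes\pi$, where $\varrho$ is special and $\pi$ is an irreducible representation of $C(U_q(N-1))$. Write $\pi=\pi'\otimes\pi_{(j)}$, where $\pi'$ comes from $U_q(N-2)\times\T$ and
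$$\pi_{(j)}=\pi_{N-1}\otimes\dots\otimes\pi_j,\qquad 2\le j\le N .$$
(For $j=N$ this is the counit.) Since $\varrho\otimes\pi'$ is special, we may assume $\pi=\pi_{(j)}$.

In $\varrho\otimes\pi_{(j)}$ we have $b_l=\sqrt s\,\zeta\otimes\pi_{(j)}(U_{Nl})$. The second factor vanishes for $l<j$ and is positive and injective for $l=j$, and these factors form an irreducible family \cite{VS}. So the generated von Neumann algebra contains $\zeta\otimes1$ and all operators $1\otimes T$. It then contains $\varrho(\A_0)\otimes1$, because $\alpha(\A_0)(1\otimes C(U_q(N-1)))$ is total in $\A_0\otimes C(U_q(N-1))$. Therefore the functor $\varrho\mapsto\varrho\otimes\pi_{(j)}$ is fully faithful.

Hence the irreducible representations of $\A_0$ are indexed by $j$, $\zeta\in\T$ and $S^\circ\in\Sh_{m-1,n-1}$. To these data we assign the shape $S$ with $S_{1j}=\zeta$ which becomes $S^\circ$ when the rows and columns $1,j$ are deleted.

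\smallskip
{\it Step 2: the case $x\ne0$.} We have $xb^*=q^{-2}b^*x$, $bb^*=(1-x)(x+s)$ and $-s\le x\le1$. So the non-zero spectrum of $x$ lies in $q^{2\Z^+}\cup(-sq^{2\Z^+})$. Moreover, in any representation, $1$ is an eigenvalue of $x$ as soon as $x$ has positive spectrum.

Let $E\in\A_s$ be the spectral projection of $x$ at $1$. It is non-zero. Indeed, Step 1 with $j=2$ gives a representation with $M_{11}=0$ and $M_{12}\neq0$. In its tensor product with $\pi_1$, the compression of $x$ to the basis vectors $r,r+1$ of $l_2(\Z^+)$ has off-diagonal entries of exact order $q^r$ and diagonal entries $O(q^{2r})$. It is indefinite for large $r$.

Since $b^*E=0$, (\ref{pbw}) shows that $E\A_sE$ is generated by the entries of $eE$. On $E$, relation (\ref{R4}) reads $q^{-1}\psi(e)=\nu(s+e)$, that is, $(e-q^2)(e+s)=0$. Put
$$\widehat M=-se^{-1}=q^{-2}(q^2-s-e).$$
This matrix satisfies the reflection equation, has spectrum in $\{1,-q^{-2}s\}$, and $\tau(\widehat M)=[m-1]-q^{-2}s[n]$. We get a $U_q(N-1)$-equivariant surjection $\A^{m-1,n}_{q^{-2}s}\to E\A_sE$, which is an isomorphism by ergodicity. So irreducible representations with $x>0$ correspond to shapes $\widehat S\in\Sh_{m-1,n}$, and we put $S=1\oplus\widehat S$. Passing to $-M/s$ treats the case $x<0$ and gives the shapes with $S_{11}=-1$.

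This proves the classification and shows that $\A_s$ is of type I. Equivariance under $\T^N$ follows by induction, since moving a character of $\T^N$ through $\pi_i$ transposes its coordinates $i,i+1$.

\smallskip
{\it Step 3: positivity.} If $x<0$, or if $x=0$ and $k\ge j$, neither $M_{[k]}$ nor $S_{[k]}$ is non-negative. If $x=0$ and $k<j$, then $M_{[k]}=(0\oplus M^\circ_{[k-1]})\otimes1$ and induction applies.

Let $x>0$ and $K_r=\ker(x-q^{2r})$. The matrix $M$ preserves $K_0$ and each $K_{r+1}\oplus(\C^{N-1}\otimes K_r)$. On $\C^{N-1}\otimes K_r$ the Schur complement of $x$ is $Y=1-s-e-b^*x^{-1}b=-se^{-1}$. So $M_{[k]}\ge0$ iff $Y_{[k-1]}\geq0$ on every $K_r$. On $K_0$ we have $Y=\widehat M$. It remains to show that positivity passes from $K_r$ to $K_{r+1}$.

The row $b$ maps $\C^{N-1}\otimes K_r$ onto $K_{r+1}$. By (\ref{R3}), $Y'b=b\sigma Y\sigma$, and by (\ref{R2}), $|b|=\psi(e)^{1/2}$ commutes with $\sigma Y\sigma$. Hence
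$$\langle Y'b\eta,b\eta\rangle=\langle Y\sigma|b|\eta,\sigma|b|\eta\rangle,\qquad\eta\in\C^{k-1}\otimes\C^{N-1}\otimes K_r .$$
The right side is non-negative, because $\sigma$ maps $\C^{k-1}\otimes\C^{N-1}$ into $\C^{N-1}\otimes\C^{k-1}$. \hfill$\square$

\head{5. From the Grassmannian to unbounded $*$-representations}

From now on $M$ is split into blocks of sizes $m$ and $n$. The trace condition in (\ref{gr}) becomes
\begin{equation}\label{trace}
\tau(e)=[n]-[m]+q^{2n}\tau(a),
\end{equation}
which does not involve $s$. The same identity holds in $Pol(Mat_{m,n})_q$: apply $\tau$ in both factors to the second relation (\ref{pol}).

\begin{lemma}
In $\A_s$ all negative roots lie in $-sq^{2\Z^+}$. The negative eigenvalues of $e$ at $\xi$ are the negative zeros of $\Phi_a$.
\end{lemma}
\begin{proof}
The most negative root is an eigenvalue of $a\ge-s$, and it can be raised unless it equals $-s$. Together with Lemma 2(i) this gives the first claim.

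Put $r(x)=(u-x)^{-1}$ and $G=b^*\sigma b$. By (\ref{hecke}),
$$G\,r(e)=r(a')G-\nu a'r(a')\,r(e)\psi(e).$$
Apply $\tau$ in both factors, using (\ref{tr}) and (\ref{R4}). This gives
$$\Phi_a(u)\,\tau\big(\psi(e)r(e)\big)=\tau\Big(r(a)\big(q^{2n}\psi(a)+(1-q^2)(s[n]+a\tau(e))\big)\Big).$$
Substitute $\psi(x)r(x)=u^{-1}\psi(u)\,xr(x)+s/u+x$ and (\ref{trace}). After cancelling $u+s$ we obtain
$$q^{2n}-(1-q^2)\,\tau\big(e(u-e)^{-1}\big)=\frac{q^{2n}u-q^{2m}}{(u-1)\,\Phi_a(u)} .$$
Now compare the negative poles of the two sides.
\end{proof}

\noindent{\it Proof of Theorem 2.} Below, $s<s'<s''$ belong to one orbit of $q^{2\Z}$.

\smallskip
{\it Step 1: cutting.} Consider either an integrable representation of type $s$, with $\varphi=1$, or the algebra $\A_{s'}$, with $\varphi=x+s'$. Let $p_s$ be the spectral projection of $\Cc$ for the set where all roots are $\ge-s$. By Lemma 2(i) this agrees with the definition in Theorem 2. In the second case $p_s\in\A_{s'}$, since the set is open and closed by Lemma 3.

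By Lemma 2(ii), $b$ maps $W\otimes p_sH$ into the part of $V\otimes p_sH$ where $a\ge-q^2s$. Also $e\ge-q^2s$ on $p_sH$. In the first case this follows from (\ref{R1}), and in the second from Lemma 3.

Choose a smooth $g$ which vanishes on $(-\infty,-s]$ and equals $((x+s)/\varphi)^{1/2}$ on $[-qs,\infty)$. If $x>-s$ is an eigenvalue of $a$ at $\xi$, then $\xi$ has all roots $\geq-s$ iff $\xi^x$ does. So $\tilde b=g(a)b$ commutes with $p_s$. By Lemma 1(iii), $(a,e,\tilde b)$ is a $g^2\varphi$-system. On the joint spectrum of $a'$ and $e$ over $p_sH$, the functions $g^2\varphi$ and $\partial(g^2\varphi)$ agree with $x+s$ and $1$. By Lemma 1(ii) and (\ref{trace}) we get a representation of $\A_s$ on $p_sH$. In the second case we get a $\T^N$-equivariant homomorphism
$$\theta_{s,s'}:\A_s\to p_s\A_{s'}p_s .$$
These homomorphisms keep $a$ and $e$ and multiply $b$ by a function of $a$. Hence $\theta_{s',s''}\theta_{s,s'}=\theta_{s,s''}$.

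\smallskip
{\it Step 2: $\theta_{s,s'}$ is an isomorphism onto a full corner.} We have $bp_s=p_sbp_s$, and this matrix is a bounded function of $a$ times $\tilde bp_s$. So the range of $\theta_{s,s'}$ contains $p_s{\mathcal B}^*{\mathcal D}{\mathcal B}p_s$. By (\ref{pbw}), $\theta_{s,s'}$ is surjective.

Take a non-zero representation of $\A_{s'}$ and a point $\xi$ of the spectrum of $\Cc$ in it. If $x$ is a negative root and $q^2x$ is not a root, then $q^2x$ is a zero of $\Phi_a$. By Lemma 3, $x$ can be lowered. Lowering the negative roots in turn, starting from the one closest to $0$, we reach a point where all roots are $\ge-s$. Thus $p_s$ is non-zero in every non-zero representation, so it is a full projection.

Consequently $\theta_{s,s'}$ induces a $\T^N$-equivariant injection of the spectrum of $\A_{s'}$ into that of $\A_s$. By Theorem 3 both spectra consist of the same finite number of $\T^N$-orbits. So the injection is onto, and $\ker\theta_{s,s'}=0$.

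\smallskip
{\it Step 3: passage to the limit.} Let $B$ be the inductive limit of the algebras $\A_s$ as $s\to\infty$ in the given orbit. The projections $p_s$ form an approximate unit of $B$, and each $\A_s=p_sBp_s$ is a full corner. So $H\mapsto p_sH$ is an equivalence between non-degenerate representations of $B$ and representations of $\A_s$. It remains to identify the former with integrable representations of type $s$.

Step 1 turns an integrable representation of type $s$ into compatible representations of all $\A_{s'}$, hence into a non-degenerate representation of $B$.

Conversely, let $B$ act non-degenerately on $H$, and put $D=\bigcup_sp_sH$. On $p_{s'}H$ let $z_{s'}=g(a)b$, where $b$ is the block of the generating matrix of $\A_{s'}$. Here $g$ is smooth, vanishes on $(-\infty,-s']$ and equals $(x+s')^{-1/2}$ on $[-qs',\infty)$. By Lemma 1(iii), $(a,e,z_{s'})$ is a $\varphi$-system with $\varphi=1$ on $[-qs',\infty)$.

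By Lemma 2(ii), $z_{s'}$ preserves $p_sH$ and $z_{s'}^*$ maps $p_sH$ into $p_{q^{-2}s}H$. By the definition of the maps $\theta$, these restrictions do not depend on $s'>s$. They define $z$ and $z^*$ on $D$. Taking $s'$ large, we see that (\ref{pol}) holds on $D$, and that $a=1-zz^*$, $e=1-z^*z$. Finally, $\Omega=[m]-\sum x_i$ and all roots are $\le1$. So the spaces $p_sH$ are cofinal with the spectral subspaces of $\Omega$ for bounded intervals, and the representation is integrable of type $s$.

The two constructions are inverse to each other. Intertwiners commute with $\Cc$ and hence with all $p_s$, so they are the same on both sides. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem 1, part 2.} Consider an integrable representation. By Lemma 2(i), each $\xi$ either has no negative root or determines the orbit $-sq^{2\Z}$ of its negative roots. This invariant is the same for $\xi$ and $\xi^x$. By Lemma 2(ii) its spectral projections commute with the representation. So it is constant in an irreducible one.

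If there are no negative roots, then $0\le a\le1$. The representation is then bounded and is of every type. Otherwise it has a unique type $s\in(q^2,1]$, and it is unbounded because the most negative root can be raised indefinitely.

By Theorems 2 and 3, the irreducible representations of type $s$ are indexed by $\Sh_{m,n}$. Call them $\pi_{S,s}$. By the above, $\pi_{S,s}$ is bounded iff $a=M_{[m]}\geq0$ on $p_sH$, that is, iff $k(S)=0$. For such $S$ put $\pi_S=\pi_{S,1}$. This gives the list in the theorem. \hfill$\square$

\head{6. The symplectic leaves}

\noindent{\it Proof of Theorem 1, part 1.} In this section $z$ is a complex matrix. On the ball $\|z\|^2<1+s$ define $M_s(z)$ by the formula in Theorem 2. The map $M_s$ takes values in the unitary conjugacy class with eigenvalues $1$ and $-s$ of multiplicities $m$ and $n$. It has a smooth left inverse and both manifolds have dimension $2mn$, so it is an open embedding.

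The reflection equation induces a Poisson structure on this class. Its leaves are the connected components of the intersections with the orbits $\{g^*Sg:g\in\Gamma\}$ \cite{FL,DM2}. The map $M_s$ is Poisson. Indeed, for polynomial $g$ the proof of Lemma 1 is algebraic and holds over $\C[[h]]$. To first order in $h$, relations (\ref{R2})--(\ref{R4}) express the brackets of the entries of $a$, $e$ and $g(a)z$. These formulas pass to the limit when $g\to(x+s)^{1/2}$ in $C^1$ on compact subsets of $(-s,\infty)$, and by Lemma 1(ii) they are then the brackets of the reflection equation.

A direct multiplication gives
$$M_s(z)=\gamma^*Q(z)\gamma,\qquad \gamma=\begin{pmatrix}1&\big((a+s)^{1/2}+s^{1/2}\big)^{-1}z\\ 0&s^{1/2}\end{pmatrix}\in\Gamma .$$
Letting $s\to\infty$, we conclude that the leaves of $Mat_{m,n}$ are the connected components of the sets $\Lf_S$. It remains to find the topology of $\Lf_S$.

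Let $J=1_V\oplus(-1_W)$ and $n(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Then $Q(z)^{-1}=n(z)^*Jn(z)$. So $Q(z)=g^*Sg$ iff $y=n(z)g^*$ satisfies $y^*Jy=S$. Every invertible $y$ with $yW\cap V=0$ factors uniquely as $y=\kappa\,n(z)g^*$, with $\kappa\in U(m)\times U(n)$ and $g\in\Gamma$. Here $\|z\|$ is the norm of the operator whose graph is $yW$.

The map $y\mapsto\Pi=y^{-1}V$ identifies the quotient of $\{y:y^*Jy=S\}$ by $U(m)\times U(n)$ with the contractible domain $\Delta$ of $S$-positive $m$-planes. Therefore
$$\{(z,g):Q(z)=g^*Sg\}\ \cong\ \Delta^\circ=\{\Pi\in\Delta:\ \Pi\cap W=0\}.$$
The left side is a bundle over $\Lf_S$. Its fibre is the stabilizer of $S$ in $\Gamma$, a real algebraic subgroup of $\Gamma$, which is contractible. So $\Lf_S$ is homotopy equivalent to $\Delta^\circ$. In particular it is non-empty.

For $z\in\Lf_S$, the form $S|_W$ is congruent to $z^*z-1$, and $S_{[m]}$ is congruent to $1-zz^*$. Hence $k=k(S)$ is both the number of positive squares of $S|_W$ and the number of singular values of $z$ exceeding $1$.

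Let $R$ be the radical of $S|_W$. The stabilizer of $R$ in the unitary group of $S$ is transitive on $\Delta$. So $\Pi\mapsto(\Pi\cap R^\perp+R)/R$ is a fibre bundle of $\Delta$ over the corresponding domain for $R^\perp/R$, and its fibres are contractible. The set $\Delta^\circ$ is the preimage of the corresponding set for $W/R$. We may thus assume that $S|_W$ is non-degenerate.

In an $S$-orthonormal basis adapted to $W$, the domain $\Delta$ is the open unit ball of matrices, and $\Delta^\circ$ is the subset where a fixed $k\times k$ corner is invertible. Shrinking the other entries to zero retracts $\Delta^\circ$ onto the set of invertible strict contractions of $\C^k$. This set is homotopy equivalent to $U(k)$. In particular $\Lf_S$ is connected, so it is a leaf.

If $k=0$, then $\|z\|\le1$ on $\Lf_S$. If $k>0$, then $\Delta^\circ\ne\Delta$, and $\|z\|\to\infty$ as $\Pi$ approaches a point of $\Delta\setminus\Delta^\circ$. \hfill$\square$

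\medskip
{\it Comments.} Integrability can be tested on an arbitrary domain. Suppose that in a $*$-representation all powers of $\Omega$ are essentially self-adjoint, and put $\|v\|_k=\|(1+\Omega)^{k/2}v\|$. By (\ref{trace}), the entries of $z$ and $z^*$ are bounded by a multiple of $\|\cdot\|_1$. The entries of $a$ and $e$ are then bounded as forms by a multiple of $1+\Omega$. They commute with $\Omega$, so they are continuous for the topology of the norms $\|\cdot\|_k$. The case $j=1$ of Lemma 2(ii) is the pair of algebraic identities
$$\Omega z=z\big(\Omega+(q^{-2}-1)e\big),\qquad \Omega z^*=z^*\big(\Omega-(q^{-2}-1)a\big).$$
They show that $z$ and $z^*$ are continuous too, and that their extensions preserve the union of the spectral subspaces of $\overline\Omega$ for bounded intervals. So the closure of the given representation is the closure of an integrable one.

The $\T^N$-orbits in $\Sh_{m,n}$ with $j$ pairs of off-diagonal entries are $j$-dimensional tori, and there are $N!/\big((m-j)!\,(n-j)!\,j!\,2^j\big)$ of them. For $m=n=2$ this gives $21$ series. Seven have $k(S)=0$; they carry $0,1,1,1,1,2,2$ phases, in agreement with the list in \cite{T}. The other fourteen are unbounded and have the additional parameter $s$.

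\begin{remark}\rm
The proof of Theorem 2 gives, for each $s$, a type I $C^*$-algebra $B$ whose non-degenerate representations are exactly the integrable representations of type $s$. It contains all the Grassmannians $\A_{sq^{2j}}$, $j\in\Z$, as full corners. In particular these are Morita equivalent, as was known for Podle\'s spheres \cite{DC}. One may expect Theorems 1 and 2 to have analogues for the other Cartan domains, with the compact dual in place of the Grassmannian. Our arguments use the Hecke relation and do not cover those cases.
\end{remark}

\end{document}
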